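\documentclass[12pt,a4paper]{article}
\usepackage{latexsym,amssymb,amsmath,a4wide}
\newtheorem{Proposition}{Proposition}
\newtheorem{Theorem}{Theorem}
\newtheorem{definition}{Definition}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\tr}{tr}
\title{The Complete CCZ-Class of the Gold Functions and Exponentially Many Classes of Almost Bent Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every $m\ge4$ we determine, up to extended affine equivalence, all functions on $\F_{2^m}$ that are CCZ-equivalent to a Gold APN function. For every $m\ge 9$ we also give at least $(2^m-1)/m$ almost bent polynomials ($m$ odd) or $(2^m-1)/(3m)$ almost perfect nonlinear polynomials ($m$ even) that are extended affine inequivalent to each other and to power functions.
\end{abstract}

\section{Introduction}

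Almost perfect nonlinear (APN) and almost bent (AB) functions are the optimal S-boxes with respect to differential and linear cryptanalysis. Both properties are invariant under extended affine equivalence (EA-equivalence) and under the coarser equivalence of Carlet, Charpin and Zinoviev (CCZ-equivalence) \cite{CCZ}. Budaghyan, Carlet and Pott \cite{BCP} used the gap between the two relations to obtain, from the Gold functions $x^{2^i+1}$ on $\F_{2^m}$, the first APN and AB polynomials that are EA-inequivalent to power functions. For odd $m$, their constructions give one further EA-class in the CCZ-class of a Gold function for each divisor of $m$.

Budaghyan \cite{Bud} later found another class for odd $m$ divisible by 3. Canteaut and Perrin \cite{CP} related the EA-classes in a CCZ-class to subspaces of Walsh zeros, and such classes have been studied by computer in small dimensions \cite{BCLP,Cal,CP}. Chase and Lison\v{e}k \cite{CL} constructed Walsh zero spaces of the Gold functions for odd $m$ and checked by computer that their list is complete for $m\le9$. They asked whether there are further subspaces which $x^{-1/(2^i+1)}$ maps onto subspaces. For general $m$, Li and Wang determined the permutations $x^{2^i+1}+L(x)$ \cite{LW1} and showed that the first AB family of \cite{BCP} is EA-inequivalent to permutations \cite{LW2}. G\"olo\u{g}lu and Langevin \cite{GL} proved that the Gold CCZ-class contains no permutation when $m$ is even. The CCZ-class of the inverse function is completely known: K\"olsch \cite{Kol} showed that it is a single EA-class for $m\ge5$.

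In this paper we replace the lower bound of \cite{BCP} by a classification, valid for all Gold APN functions and all $m\ge4$. The number of EA-classes is $2$ for even $m$ and $\tau(m)+1$ for odd $m$, with one more class in either case when $3\mid m$. Here $\tau(m)$ is the number of divisors of $m$. The main step is an identity for Moore determinants, which also answers the question of \cite{CL}.

We then show that the CCZ-class of the APN function $x^3+\tr(x^9)$ of \cite{BCL} behaves very differently. It contains at least $(2^m-1)/m$ EA-classes for odd $m\ge9$, and at least $(2^m-1)/(3m)$ for even $m\ge10$. We know of no earlier exponential lower bound on the number of EA-classes of AB functions. For even $m$, Kaspers and Zhou \cite{KZ} obtained about $2^{m/2}$ APN functions, up to a factor polynomial in $m$. Their functions are pairwise CCZ-inequivalent, whereas our count concerns EA-equivalence only.

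Section 2 fixes the notation. In Section 3 we express EA-equivalence inside a CCZ-class in terms of subspaces, and in Section 4 we find these subspaces for the Gold functions.

In Section 5, Theorem \ref{T1} gives the EA-classes in the Gold CCZ-class, Theorem \ref{T2} gives the permutations, and Theorem \ref{T3} presents the exponentially large families.

\section{APN and AB functions}

Let $K=\F_{2^m}$. Unless stated otherwise, linearity and dimension refer to $\F_2$. We write $\tr$ for the absolute trace of $K$, $\tr_n$ for that of $\F_{2^n}$, and $\tr_{m/n}$ for the trace from $K$ to a subfield $\F_{2^n}$. Orthogonal complements in $K$ are taken with respect to $\tr(xy)$, and $U^*=U\setminus\{0\}$.

A function $F:K\to K$ is \emph{APN} if $F(x+a)+F(x)=b$ has at most two solutions whenever $a\ne0$. It is \emph{AB} if
$$\sum_{x\in K}(-1)^{\tr(ax+bF(x))}\in\{0,\pm2^{(m+1)/2}\}$$
whenever $b\neq0$. Functions $F$ and $A_1\circ F\circ A_2+A$, where $A_1,A_2$ are affine permutations and $A$ is affine, are \emph{EA-equivalent}; they are \emph{affine equivalent} if $A=0$. Two functions are \emph{CCZ-equivalent} if an affine permutation of $K^2$ maps the graph $G_F=\{(x,F(x)):x\in K\}$ of one onto the graph of the other. CCZ-equivalence preserves the APN and AB properties, and for odd $m$ every quadratic APN function is AB \cite{CCZ}. By degree of a function we mean its algebraic degree.

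The \emph{rank} of a quadratic Boolean function $f$ is the rank of the alternating form $f(x+y)+f(x)+f(y)+f(0)$. We use three facts.
\begin{itemize}
\item[(F1)] If $f$ has rank $m-k$, then $|\sum_x(-1)^{f(x)}|\le2^{(m+k)/2}$. This is standard.
\item[(F2)] If $f$ has rank greater than 2 and $\ell\ne0$ is a linear form, then $f\ell$ has degree 3. Indeed, take $\ell$ as the first coordinate $x_1$. If $fx_1$ has degree at most 2, then each quadratic monomial of $f$ contains $x_1$, and the rank is at most 2.
\item[(F3)] If some $\tr(cF)$ has a degree other than $0$, $1$ and the degree of $F$, then $F$ is EA-inequivalent to power functions \cite[Proposition 4]{BCP}.
\end{itemize}

\section{CCZ-equivalence and admissible subspaces}

Put $V_0=\{0\}\times K$ and $A_F=\{(a,F(x+a)+F(x)):a\in K^*,\ x\in K\}$.

\begin{definition}
An $m$-dimensional subspace $V\subset K^2$ is \emph{admissible} for $F$ if $V\cap A_F=\emptyset$. Its \emph{projection} is its image under $(x,y)\mapsto x$. Its \emph{thickness} is the dimension of the projection, that is, $m-\dim(V\cap V_0)$.
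\end{definition}

Thus $V$ is admissible when $G_F$ meets every coset of $V$ exactly once. If $V$ is the kernel of a linear map $R$ from $K^2$ onto $K$, this says that $R(x,F(x))$ is a permutation. These subspaces appear in \cite[Proposition 1]{BCP}. Their orthogonal complements in $K^2$ are the Walsh zero spaces of \cite{CP,CL}, and the term thickness is taken from \cite{CP}.

Let $\cL$ be an affine permutation of $K^2$ with linear part $\cL_0$. Then $\cL(G_F)$ is the graph of a function $F'$ exactly when $V=\cL_0^{-1}(V_0)$ is admissible. In this case we say that $F'$ \emph{belongs to} $V$. Let $\Gamma_F$ be the group of linear parts of the affine permutations that preserve $G_F$. It permutes the admissible subspaces. The following is essentially known \cite{BCP,CP}.

\begin{Proposition}\label{orbits}
Let $F'$ and $F''$ belong to subspaces $V'$ and $V''$ admissible for $F$.

\emph{(i)} $F'$ and $F''$ are EA-equivalent if and only if $V''=\gamma(V')$ for some $\gamma\in\Gamma_F$.

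\emph{(ii)} $F'$ is EA-equivalent to a permutation if and only if $V'$ has an admissible complement in $K^2$.
\end{Proposition}
\emph{Proof.} Write $G_{F'}=\cL'(G_F)$ and $G_{F''}=\cL''(G_F)$. The affine permutations taking $G_{F'}$ to $G_{F''}$ are the maps $\cL''\circ g\circ\cL'^{-1}$ with $g(G_F)=G_F$. EA-equivalence means that one of them has a linear part fixing $V_0$. This gives (i).

The function $F'$ is EA-equivalent to a permutation if and only if $F'+L$ is a permutation for some linear $L$, that is, $G_L$ is admissible for $F'$. The graphs $G_L$ are exactly the complements of $V_0$. Pulling them back by the linear part of $\cL'$ gives (ii). \hfill$\Box$

\section{Admissible subspaces and the Gold functions}

From now on $F(x)=x^{q+1}$, where $q=2^i$, $\gcd(i,m)=1$ and $m\ge4$. Let $\varepsilon=0$ for odd $m$ and $\varepsilon=1$ for even $m$. We have $F(ay+a)+F(ay)=a^{q+1}(y^q+y+1)$, and $y^q+y$ runs through the elements of trace 0. So an $m$-dimensional subspace $V$ is admissible if and only if
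\begin{equation}\label{adm}
\tr\big(b\,u^{-(q+1)}\big)=\varepsilon\qquad\text{for all }(u,b)\in V\text{ with }u\ne0.
\end{equation}

Condition (\ref{adm}) will force $u^{-(q+1)}$ to map the projection of $V$ onto a subspace. To exploit this, we show that the set of quotients of two linear maps nearly determines the denominators. Such sets are the linear sets of finite geometry, where determinants have been used to compare subspaces defining the same linear set of maximum rank \cite{Pepe}.

\begin{Proposition}\label{moore}
Let $T$ be a vector space of dimension $t\ge2$ and let $\alpha,\beta:T\to K$ be linear. Assume that $\alpha$ is injective and that $\xi(v)=\beta(v)/\alpha(v)$ is injective on $T^*$. Write
$$D(Z)=\prod_{v\in T^*}(Z+\xi(v))=D_0(Z)+Z^{2^{t-1}}D_1(Z),\qquad\deg D_0<2^{t-1},$$
and let $\delta=\prod_{v\in T^*}\alpha(v)$. Then, for every $v\in T^*$,
$$\alpha(v)^{2^t-1}=\delta\,\frac{D_1(\xi(v))^2}{D'(\xi(v))},$$
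where $D'$ is the derivative of $D$.
\end{Proposition}
\emph{Proof.} By Moore's identity, the determinant $\Delta(z_1,\dots,z_t)=\det(z_k^{2^j})_{0\le j<t,\,1\le k\le t}$ is the product of all nontrivial $\F_2$-linear combinations of $z_1,\dots,z_t$. Choose a basis $v_1=v,v_2,\dots,v_t$ of $T$, and put $\alpha_k=\alpha(v_k)$, $\beta_k=\beta(v_k)$. Then
$$\delta D(Z)=\det\big(\alpha_k^{2^j}Z^{2^j}+\beta_k^{2^j}\big)_{0\le j<t,\,1\le k\le t}.$$
The rows $j\le t-2$ together contribute degree at most $2^{t-1}-1$ in $Z$. Hence $\delta D_1$ is this determinant with its last row replaced by $(\alpha_k^{2^{t-1}})_k$. Only the row $j=0$ has a nonzero derivative, so $\delta D'$ is the determinant with that row replaced by $(\alpha_k)_k$.

Substitute $Z=\xi(v)$ and put $z_k=\alpha_k\xi(v)+\beta_k$. Since $z_1=0$, expansion along the first column gives
$$\delta D_1(\xi(v))=\alpha(v)^{2^{t-1}}\Delta(z_2,\dots,z_t),\qquad
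\delta D'(\xi(v))=\alpha(v)\,\Delta(z_2,\dots,z_t)^2.$$
The roots of $D$ are simple, so the second quantity is nonzero. Divide the square of the first by the second. \hfill$\Box$

\begin{Proposition}\label{subsp}
Let $U,S$ be subspaces of $K$ of dimension $t$, with $1\in U$. Assume that $u\mapsto u^{-(q+1)}$ is a bijection from $U^*$ to $S^*$. Then either $U$ is the subfield $\F_{2^t}$, or $t=2$, $3\mid m$ and $U\subset\F_8$.
\end{Proposition}
\emph{Proof.} We may assume $t\ge2$. For $u\in U^*$ and $s=u^{-(q+1)}$ we have
$$s^q/s=u/u^{q^2}.$$
The map $s\mapsto s^{q-1}$ is injective on $K^*$. So Proposition \ref{moore} applies to $S$ with $(\alpha,\beta)=(s,s^q)$ and to $U$ with $(\alpha,\beta)=(u^{q^2},u)$, and the polynomial $D$ is the same in both cases. It follows that
$$(u^{q^2}/s)^{2^t-1}=(u^{2^t-1})^{q^2+q+1}$$
is constant on $U^*$. Its value at $u=1$ is 1. As $q^2+q+1$ divides $q^3-1$, we get
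$$u^{2^t-1}\in E:=\F_{2^{\gcd(3,m)}}\qquad\text{for all }u\in U^*.$$

Let $U_1=\{u\in U:u^{2^t}=u\}$. If $U_1=U$, then $U=\F_{2^t}$. Otherwise take any $u\in U\setminus U_1$. Then $u^{2^t}=zu$ and $(u+1)^{2^t}=z'(u+1)$ with $z,z'\in E$ and $z\ne1$. Hence $(z+z')u=1+z'$. Here $z\neq z'$, since equality would give $z=z'=1$. So $u\in E$. The complement of a proper subspace spans $U$, and therefore $U\subset E$. Since $U\ne\F_{2^t}$, this leaves only $E=\F_8$ and $t=2$. \hfill$\Box$\\

\noindent\textbf{Remark 1} For odd $m$, Chase and Lison\v{e}k \cite[Section 3]{CL} call a subspace $S$ \emph{$i$-compatible} if $\{0\}\cup\{s^{-1/(q+1)}:s\in S^*\}$ is a subspace. They ask whether there are nonzero examples besides the multiples of subfields and of subspaces of $\F_8$. By Proposition \ref{subsp} there are none. \hfill$\Diamond$\\

For $\eta=0$, the next statement amounts to the description of the permutations $x^{q+1}+L(x)$ by Li and Wang \cite{LW1}. We include a short proof.

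\begin{Proposition}\label{field}
Let $n\ge3$ be odd, $\gcd(i,n)=1$ and $\eta\in\F_2$. If a linear map $L$ of $\F_{2^n}$ satisfies $\tr_n(L(u)u^{-(q+1)})=\eta$ for all $u\ne0$, then $\eta=0$ and $L(u)=cu^q+c^qu$ for some $c\in\F_{2^n}$.
\end{Proposition}
\emph{Proof.} Take indices modulo $n$ and write $L(u)=\sum_jl_ju^{2^j}$. Then
$$\sum_{a,b}l_{b-a}^{2^a}\,u^{e(a,b)}=\eta,\qquad e(a,b)=2^b-2^a-2^{a+i}\bmod(2^n-1).$$
Powers of $u$ with distinct exponents modulo $2^n-1$ are linearly independent over $\F_{2^n}$ as functions on $\F_{2^n}^*$. No $e(a,b)$ is zero, so $\eta=0$.

Let $b\notin\{a,a+i\}$ and suppose $e(a,b)=e(a',b')$, that is,
$$2^b+2^{a'}+2^{a'+i}\equiv2^{b'}+2^a+2^{a+i}\pmod{2^n-1}.$$
Represent both sides in $\{1,\dots,2^n-1\}$. If the binary weight is 3, then $\{b,a',a'+i\}=\{b',a,a+i\}$, so $b=b'$ and $\{a',a'+i\}=\{a,a+i\}$. If it is smaller, then $b\in\{a',a'+i\}$ and $b'\in\{a,a+i\}$. The residue of $2^r+2^s$ determines the multiset $\{r,s\}$ modulo $n$. So in this case one of the multisets $\{a'+1,a'+i\}$, $\{a',a'+i+1\}$ equals one of $\{a+1,a+i\}$, $\{a,a+i+1\}$. In all cases, adding the two indices gives $2a\equiv2a'\pmod n$. Thus $a=a'$, and then $b=b'$.

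Hence $l_j=0$ for $j\ne0,i$. What remains is $\tr_n((l_0+l_i^q)u^{-q})=0$ for all $u\ne0$, so $l_0=l_i^q$. \hfill$\Box$\\

Let $T_m$ be the set of the values $t$ that Table 1 allows for the given $m$. For $t\in T_m$ the table defines a linear map $R_t:K^2\to K$. We put
$$V_t=\ker R_t,\qquad P_t(x)=R_t(x,x^{q+1}).$$
The last column refers to the construction of a function that belongs to $V_t$.

\begin{center}
{\small Table 1\\ The maps $R_t$, where $M(y)=\tr_{m/3}(y^2+y^4)$.}\\[4pt]
\begin{tabular}{|c|c|c|c|}
\hline
$t$ & Conditions & $R_t(x,y)$ & Function\\
\hline\hline
$0$ & none & $x$ & Gold function\\
\hline
$n$ & $m$ odd, $n\mid m$ & $x+\tr_{m/n}(x+y)$ & \cite[Theorems 1, 4]{BCP}; $F^{-1}$ if $n=m$\\
\hline
$2$ & $m$ odd, $3\mid m$ & $x+M(y)^q$ & \cite{Bud}\\
\hline
$1$ & $m$ even & $x+\tr(y)$ & \cite[Theorem 2]{BCP}\\
\hline
$2$ & $m$ even, $3\mid m$ & $x+M(y)$ & \cite[Theorem 3]{BCP}\\
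\hline
\end{tabular}
\end{center}

The substitutions $x\mapsto cx$ ($c\neq0$) and $x\mapsto x+d$ induce affine permutations preserving $G_F$, with linear parts
$$\mu_c(u,b)=(cu,c^{q+1}b),\qquad\theta_d(u,b)=(u,b+du^q+d^qu).$$
The maps $\theta_d\mu_c$ form a subgroup $\Gamma^0$ of $\Gamma_F$, which preserves thickness.

\begin{Proposition}\label{class}
For $t\in T_m$, the subspace $V_t$ is admissible and has thickness $t$. Conversely, let $V$ be admissible of thickness $t$, and let its projection $U$ contain $1$. Then $t\in T_m$, and:

\emph{(a)} if $t=1$, then $V=V_1$;

\emph{(b)} if $t\ge3$, then $V=\theta_c(V_t)$ for some $c\in\F_{2^t}$;

\emph{(c)} if $t=2$, then $U\subset\F_8$, exactly two admissible subspaces have projection $U$, and both lie in the $\Gamma^0$-orbit of $V_2$.

In particular, every admissible subspace lies in the $\Gamma^0$-orbit of some $V_t$.
\end{Proposition}
\emph{Proof.} Each $R_t$ is onto, so $\dim V_t=m$. For odd $m$ and $n\mid m$ we have $V_n=\F_{2^n}\times\ker\tr_{m/n}$. For even $m$ we have $V_1=\{(\tr(b),b):b\in K\}$. These subspaces and $V_0$ satisfy (\ref{adm}) and have the stated thickness.

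Let $3\mid m$ and $U_0=\{u\in\F_8:\tr_3(u)=0\}$. The map $M(y)=\tr_{m/3}(y)+\tr(y)$ has image $U_0$, so $V_2$ has projection $U_0$. On $\F_8^*$ we have $u^{-(q+1)}=u^{q^2}$. Hence, for $(u,b)\in V_2$ with $u\ne0$,
$$\tr(bu^{-(q+1)})=\tr_3(M(b)u^{q^2}).$$
For odd $m$ we have $M(b)=u^{q^2}$, and this trace is 0. For even $m$ we have $M(b)=u$, and the trace is $\tr_3(u^{-q})=\tr_3(u^2+1)=1$, because $u^3+u+1=0$. So $V_2$ is admissible.

Now let $V$ be as in the converse. Put $W=\{w:(0,w)\in V\}$ and $S=W^\perp$, so that $\dim S=t$. The rule $\Lambda(s,u)=\tr(sb)$, for $(u,b)\in V$, defines a bilinear form on $S\times U$. The triple $(U,S,\Lambda)$ determines $V$, since
$$V=\{(u,b):u\in U,\ \tr(sb)=\Lambda(s,u)\text{ for all }s\in S\}.$$
(A parametrization of this kind underlies the search algorithm of \cite{Bel}.) Applying (\ref{adm}) to $(u,b+w)$ for all $w\in W$, we obtain
\begin{equation}\label{diag}
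u^{-(q+1)}\in S\quad\text{and}\quad\Lambda(u^{-(q+1)},u)=\varepsilon\qquad\text{for all }u\in U^*.
\end{equation}

The map $u\mapsto u^{-(q+1)}$ is injective on $U^*$. For odd $m$ it is even injective on $K^*$. For even $m$ we have $\gcd(q+1,2^m-1)=3$. If distinct $u,u'\in U^*$ had the same image $s$, then $u'/u\in\F_4\setminus\F_2$, so $u+u'$ would have image $s$ too. This would give $1=\Lambda(s,u+u')=1+1$.

Thus the map is a bijection from $U^*$ to $S^*$. In particular $U$ determines $S$, and Proposition \ref{subsp} applies. If $U=\F_{2^t}$, then $t$ is odd, because injectivity excludes $\F_4\subset U$.

If $t=1$, then (\ref{diag}) determines $S$ and $\Lambda$, so $V=V_1$.

If $t\ge3$, then $U=S=\F_{2^t}$, and $\Lambda(s,u)=\tr_t(sL(u))$ for a linear map $L$ of $\F_{2^t}$. By Proposition \ref{field}, $\varepsilon=0$ and $L(u)=cu^q+c^qu$ with $c\in\F_{2^t}$. So $m$ is odd, $\tr$ agrees with $\tr_t$ on $\F_{2^t}$, and $V$ has the same triple as $\theta_c(V_t)$.

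If $t=2$, then $3\mid m$ and $U\subset\F_8$. Every plane of $\F_8$ is a multiple of $U_0$, so after applying some $\mu_c$ we may assume $U=S=U_0$. By (\ref{diag}), the bilinear form $(u,u')\mapsto\Lambda(u^{q^2},u')$ has prescribed values on the diagonal. A plane carries just two alternating forms, so there are at most two choices for $\Lambda$. One of them gives $V_2$. Applying $\theta_c$, $c\in K$, preserves $U$ and $S$ and adds to the form
$$\tr\big(u^{q^2}(cu'^q+c^qu')\big)=\tr\big(c\,(u^qu'+uu'^q)^q\big).$$
For distinct nonzero $u,u'$ we have $u^qu'+uu'^q\ne0$, so this is nonzero for a suitable $c$. The second choice is therefore $\theta_c(V_2)$.

Finally, the only subspace of dimension $m$ and thickness 0 is $V_0$. Any other admissible subspace is mapped by some $\mu_c$ to one whose projection contains 1. \hfill$\Box$

\begin{Proposition}\label{fix}
Every element of $\Gamma_F$ fixes $V_0$, and hence preserves thickness.
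\end{Proposition}
\emph{Proof.} For nonzero $z\in K^2$, let $\nu(z)$ be the number of admissible subspaces containing $z$. This number is $\Gamma_F$-invariant. It suffices to show that all its values on $V_0^*$ exceed all its values outside $V_0$.

The subspaces $\mu_a(V_1)$, $a\in K^*$, are distinct, and $\mu_a(V_1)$ contains $(0,w)$ exactly when $\tr(wa^{-(q+1)})=0$. Counting $V_0$ as well, we get for $w\ne0$
$$\nu(0,w)\ge|\{x\in K:\tr(wx^{q+1})=0\}|.$$
For odd $m$ the right side is $2^{m-1}$. For even $m$ it is at least $2^{m-1}-2^{m/2}$ by (F1), since the radical $\{x:w^qx^{q^2}=wx\}$ has at most four elements.

Now let $z\notin V_0$. Using $\mu_c$ we may assume $z=(1,b)$. By Proposition \ref{class}, $z$ lies in at most one admissible subspace of thickness 1. It lies in at most six of thickness 2, because three planes of $\F_8$ contain 1. For each $t\ge3$ in $T_m$ it lies in at most two of thickness $t$, because $z\in\theta_c(V_t)$ with $c\in\F_{2^t}$ means $c+c^q=\tr_{m/t}(b)$.

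So $\nu(z)\le1<4$ for $m=4$, and $\nu(z)\le7<2^{m-1}-2^{m/2}$ for even $m\ge6$. For odd $m\ge5$ we have $\nu(z)\le2\tau(m)+5\le 2m+5<2^{m-1}$. \hfill$\Box$

\section{Classification and new cases of AB and APN functions}

By Proposition \ref{class}, each $P_t$ is a permutation. For $t\in T_m$ define
$$F_t(x)=\begin{cases}
P_t^{-1}(x)^{q+1}+\tr_{m/t}(P_t^{-1}(x))&\text{if $m$ and $t$ are odd},\\
P_t^{-1}(x)^{q+1}&\text{otherwise}.
\end{cases}$$

\begin{Theorem}\label{T1}
Let $m\ge4$ and $\gcd(i,m)=1$. A function on $\F_{2^m}$ is CCZ-equivalent to $x^{2^i+1}$ if and only if it is EA-equivalent to $F_t$ for some $t\in T_m$, and this $t$ is unique. The number of EA-classes in the CCZ-class of $x^{2^i+1}$ is therefore
$$\begin{cases}
\tau(m)+1&\text{if $m$ is odd and }3\nmid m,\\
\tau(m)+2&\text{if $m$ is odd and }3\mid m,\\
2&\text{if $m$ is even and }3\nmid m,\\
3&\text{if $m$ is even and }3\mid m.
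\end{cases}$$
\end{Theorem}
\emph{Proof.} Let $\cL(x,y)=(R_t(x,y),\,y+\tr_{m/t}(x))$ if $m$ and $t$ are odd, and $\cL(x,y)=(R_t(x,y),y)$ otherwise. The second coordinate vanishes at no nonzero point of $V_t$, so $\cL$ is a permutation. It maps $G_F$ onto $G_{F_t}$, so $F_t$ belongs to $V_t$. By Propositions \ref{class} and \ref{fix}, each $\Gamma_F$-orbit of admissible subspaces contains exactly one $V_t$. Now apply Proposition \ref{orbits}(i). \hfill$\Box$\\

Part (i) of the next theorem completes the partial characterizations in \cite[Section 4]{BCP}. Parts (ii) and (iii) contain the results of \cite{GL,LW2} quoted in the introduction.

\begin{Theorem}\label{T2}
Let $m\ge4$, $\gcd(i,m)=1$ and $F(x)=x^{2^i+1}$.

\emph{(i)} For linear $L,L'$, the function $L(x^{2^i+1})+L'(x)$ is a permutation if and only if it equals $A(P_t(cx+d))$ for some $t\in T_m$, $c\in K^*$, $d\in K$ and an affine permutation $A$.

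\emph{(ii)} For $t\in T_m$, the function $F_t$ is EA-equivalent to a permutation if and only if $m$ is odd and $t\in\{0,2,m\}$.

\emph{(iii)} For odd $m$, every permutation CCZ-equivalent to $F$ is affine equivalent to exactly one of $F$, $F^{-1}$, $F_2$, $F_2^{-1}$, where the last two occur only if $3\mid m$.
\end{Theorem}
\emph{Proof.} (i) Sufficiency is clear. If the function is a permutation, then $R(x,y)=L'(x)+L(y)$ is onto and has an admissible kernel. By Proposition \ref{class}, $R=A_0\circ R_t\circ\theta_d\mu_c$ for a linear permutation $A_0$. It remains to note that
$$\theta_d\mu_c(x,F(x))=(cx+d,F(cx+d))+(d,F(d)).$$

(ii) Let $V,V'$ be complementary admissible subspaces with thicknesses $t\le t'$. Their intersections with $V_0$ meet trivially, so $t+t'\ge m$. All elements of $T_m$ other than $m$ are smaller than $m/2$. Hence $t'=m$ and $m$ is odd. After applying an element of $\Gamma^0$ we have $V'=V_m=K\times\{0\}$, a subspace fixed by every $\mu_a$.

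Suppose that $t$ is odd. Then $V=\mu_a\theta_c(V_t)$ with $c\in\F_{2^t}$. The subspace $\theta_c(V_t)$ contains $(c,0)$, and it contains $(1,0)$ if $c=0$. So $V\cap V_m\ne\{0\}$, a contradiction.

Suppose that $t=2$. Applying some $\mu_a$, we may assume that $V$ has projection $U_0$. The two admissible subspaces with this projection are $U_0\times U_0^\perp$ and $V_2$. The first meets $V_m$ nontrivially. The second does not, since $R_2(x,0)=x$.

Thus ordered pairs of complementary admissible subspaces exist only for odd $m$, and their $\Gamma_F$-orbits are represented by
\begin{equation}\label{pairs}
(V_0,V_m),\quad(V_m,V_0),\quad\text{and, if }3\mid m,\quad(V_2,V_m),\quad(V_m,V_2).
\end{equation}
These orbits are distinct by Proposition \ref{fix}. Now (ii) follows from Proposition \ref{orbits}(ii).

(iii) A permutation with graph $\cL(G_F)$ gives the pair $(\cL_0^{-1}(V_0),\cL_0^{-1}(V_m))$ of complementary admissible subspaces. Affine equivalences correspond to the maps between graphs whose linear parts fix both $V_0$ and $V_m$. As in Proposition \ref{orbits}(i), two permutations are therefore affine equivalent exactly when their pairs lie in the same $\Gamma_F$-orbit. The pairs (\ref{pairs}) are those of $F$, $F^{-1}$, $F_2$ and $F_2^{-1}$. \hfill$\Box$\\

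By Theorem \ref{T1}, the Gold functions yield no further EA-classes. We turn to
$$Q(x)=x^3+\tr(x^9),$$
which is APN for every $m$ \cite{BCL}, and hence AB for odd $m$. Its polar map is
$$B(x,y)=Q(x+y)+Q(x)+Q(y)=x^2y+xy^2+\tr(x^8y+xy^8).$$
For a Gold function the maps $\mu_c$ merge all subspaces of thickness 1 into a single orbit. The next proposition shows that $Q$ has too few symmetries for this.

\begin{Proposition}\label{aut}
Let $m\ge9$. If linear permutations $A,C$ of $K$ satisfy $B(A(x),A(y))=C(B(x,y))$ for all $x,y$, then $A(x)=\omega x^{2^k}$ for some $k$ and some $\omega\in K$ with $\omega^3=1$.
\end{Proposition}
\emph{Proof.} The linear maps $K\to K$ form a $K$-space $\mathcal E$ with basis $x_j=x^{2^j}$, $j\in\mathbb Z/m\mathbb Z$. Identify $\bigwedge^2_K\mathcal E$ with the space of alternating biadditive maps $K^2\to K$, by
$$(\lambda\wedge\lambda')(x,y)=\lambda(x)\lambda'(y)+\lambda(y)\lambda'(x).$$
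Then $B^{2^j}=e_j+\Omega$, where $e_j=x_j\wedge x_{j+1}$ and $\Omega=\sum_lx_l\wedge x_{l+3}$. Let $\mathcal B$ be the $K$-span of these $m$ elements. The map $A^*:\lambda\mapsto\lambda\circ A$ is a $K$-linear automorphism of $\mathcal E$. It preserves $\mathcal B$, because $C$ is a linearized polynomial.

We determine the elements $\sum_jc_je_j+c\,\Omega$ of $\mathcal B$, with $c=\sum_jc_j$, whose coefficient matrix has rank 2. A vector $(k_l)$ in the kernel of this matrix satisfies
$$c\,k_{l+3}+c_lk_{l+1}+c_{l-1}k_{l-1}+c\,k_{l-3}=0\qquad\text{for all }l.$$
If $c\ne0$, six consecutive entries determine the vector, so the rank is at least $m-6>2$. Hence $c=0$. If $\{j,j+1\}$ and $\{l,l+1\}$ are disjoint, the principal submatrix on these four indices has Pfaffian $c_jc_l$, which must vanish. So at most two $c_j$ are nonzero, and then their indices are consecutive. Since $c=0$, the elements of rank 2 are exactly the nonzero multiples of the elements
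$$e_{j-1}+e_j=x_j\wedge(x_{j-1}+x_{j+1}).$$

It follows that $A^*$ permutes the planes $\Pi_j=\langle x_j,\,x_{j-1}+x_{j+1}\rangle_K$. The map $x\mapsto x^2$ shifts them cyclically. After composing $A$ with a power of this map, we may assume $A^*\Pi_0=\Pi_0$. Then
$$A=\omega x_0+\rho(x_{-1}+x_1)\qquad\text{and}\qquad A(x)^2+A(x)^{1/2}\in\Pi_0.$$
In the last expression the coefficient of $x_2$ is $\rho^2$, so $\rho=0$ and $\omega\neq0$. Comparing the coefficients of $x_1$ and $x_{-1}$ gives $\omega^2=\omega^{1/2}$, that is, $\omega^3=1$. \hfill$\Box$\\

The functions below arise from the transformation used in \cite[Theorems 1 and 2]{BCP}, which was extended to other quadratic functions in \cite{BCL,CP,JKK}. Up to EA-equivalence, the case $a=1$ is in \cite{BCL}. What is new is the separation of these functions into EA-classes.

\begin{Theorem}\label{T3}
Let $m\ge9$. For $a\in\F_{2^m}^*$ put
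$$f_a(x)=\begin{cases}
\tr(a^{-3}x^3)+\tr(1)\tr(a^{-1}x)&\text{if }\tr(a^{-3})=0,\\
\tr\big((a^6+a^{3/2}+a^{-3/4})x^3+x^9\big)&\text{if }\tr(a^{-3})=1,
\end{cases}$$
$$Q_a(x)=x^3+\tr(x^9)+f_a(x)\big(ax^2+a^2x+\tr(ax^8+a^8x)\big).$$
Then $Q_a$ is APN, it is AB for odd $m$, and it is EA-inequivalent to power functions. Moreover, $Q_a$ and $Q_b$ are EA-equivalent if and only if $b^3=a^{3\cdot2^k}$ for some $k$. In particular, the functions $Q_a$ represent at least $(2^m-1)/m$ EA-classes for odd $m$, and at least $(2^m-1)/(3m)$ for even $m$.
\end{Theorem}
\emph{Proof.} Let $\eta=\tr(a^{-3})$. Put $\pi_a=a^{-3}$ if $\eta=0$, and $\pi_a=a^6+a^{3/2}+a^{-3/4}$ if $\eta=1$. Then $\tr(\pi_a)=\eta$ and $\pi_a\ne0$. We have $f_a(x)=\varphi_a(x,Q(x))$ for the linear form
$$\varphi_a(x,y)=\tr(\pi_ay)+(1+\eta)\tr(1)\tr(x/a).$$

We first check that $f_a(x+a)=f_a(x)$. For $\eta=0$ the difference is $\tr(1)+\tr(1)^2=0$. For $\eta=1$ put $x=ay$, $r=y^2+y+1$ and $e=a^9$. Then $\pi_aa^3=e+e^{1/2}+e^{1/4}$, and the difference is
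$$\tr\big(\pi_aa^3r+e(y^8+y+1)\big)=\tr\big(e(r+r^2+r^4+y^8+y+1)\big)=0.$$
In particular $f_a(a)=0$, and $\tr(\pi_aB(a,x))=0$ for all $x$. Since $Q$ is APN, the image of $x\mapsto B(a,x)$ is a hyperplane, so it equals $\pi_a^\perp$.

Define $\cL_a(z)=z+\varphi_a(z)\,(a,Q(a))$ for $z\in K^2$. This is a linear involution, because $\varphi_a(a,Q(a))=0$. With $x'=x+af_a(x)$ we have $f_a(x')=f_a(x)$ and $B(a,x')=B(a,x)$. Hence $x\mapsto x'$ is an involution, and
$$\cL_a(x,Q(x))=(x',\,Q(x)+f_a(x)Q(a))=(x',Q_a(x')).$$
Thus $Q_a$ is CCZ-equivalent to $Q$. So it is APN, and AB for odd $m$.

The radical of $f_a$ consists of the solutions of $\pi_ax^2+(\pi_ax)^{1/2}+\eta(x^8+x^{1/8})=0$. The eighth power of the left side is a nonzero polynomial of degree at most $2^6$, so $f_a$ has rank at least $m-6>2$. We have
$$\tr(cQ_a(x))=\tr(cQ(x))+f_a(x)\tr(cB(a,x)).$$
By (F2) this function has degree 3 for $c\notin\{0,\pi_a\}$, while it has degree 2 for $c=\pi_a$. By (F3), $Q_a$ is EA-inequivalent to power functions.

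The function $Q_a$ belongs to $N_a=\cL_a(V_0)$. This subspace has projection $\{0,a\}$ and meets $V_0$ in $W_a=\{0\}\times\pi_a^\perp$. It is the only subspace admissible for $Q$ with this projection. Indeed, the fibre over $a$ of such a subspace is an affine hyperplane disjoint from $Q(a)+\pi_a^\perp$. It is therefore the complement of that set, and it determines the subspace.

Suppose that $b^3=a^{3\cdot2^k}$, so that $b=\omega a^{2^k}$ with $\omega^3=1$. The map $(x,y)\mapsto(\omega x^{2^k},y^{2^k})$ preserves $G_Q$. By the uniqueness just proved, it maps $N_a$ to $N_b$. So $Q_a$ and $Q_b$ are EA-equivalent by Proposition \ref{orbits}.

Conversely, let $\gamma(N_a)=N_b$ with $\gamma\in\Gamma_Q$. We claim that $\gamma$ fixes $V_0$. For an admissible $V$, identify $G_Q$ with $K^2/V$ by the quotient map. Each linear form on $K^2$, restricted to $G_Q$, then becomes a Boolean function on $K^2/V$. Let $J(V)$ be the common kernel of the forms for which this function has degree at most 2. The construction is affinely invariant, so $J(\gamma(V))=\gamma(J(V))$.

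As $Q$ is quadratic, $J(V_0)=\{0\}$. By the degrees found above, $\tr(c'x+cQ_a(x))$ has degree at most 2 exactly when $c\in\{0,\pi_a\}$. Hence $J(N_a)=\cL_a(W_a)=W_a$, and it follows that $\gamma(W_a)=W_b$. The admissible subspace $\gamma(V_0)$ therefore contains $W_b$ and has thickness at most 1. It cannot be any $N_c$, since $J(\gamma(V_0))=\{0\}\ne W_c$. This proves the claim.

We may now write $\gamma(x,y)=(A(x),C(y)+L(x))$, where $A,C$ are linear permutations and $L$ is linear. Comparing the projections of $N_a$ and $N_b$ gives $A(a)=b$. Since $\gamma\in\Gamma_Q$, there are constants $d,d'$ such that
$$Q(A(x)+d)=C(Q(x))+L(x)+d'.$$
Passing to polar maps, we get $B(A(x),A(y))=C(B(x,y))$. By Proposition \ref{aut}, $b=\omega a^{2^k}$ with $\omega^3=1$, as required.

The EA-classes of the functions $Q_a$ thus correspond to the orbits of squaring on the nonzero cubes of $K$. There are $2^m-1$ nonzero cubes for odd $m$ and $(2^m-1)/3$ for even $m$, and each orbit has at most $m$ elements. \hfill$\Box$

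\section{Conclusion}

Up to EA-equivalence, the CCZ-class of a Gold APN function consists of the function itself, its inverse when $m$ is odd, and the functions of \cite{BCP} and \cite{Bud}. It has at most $\tau(m)+2$ EA-classes, while the CCZ-class of $x^3+\tr(x^9)$ has exponentially many. Two problems are not settled here:\\
- determining the EA-classes in the CCZ-classes of the Kasami, Welch, Niho and Dobbertin functions (see \cite{BCV});\\
- determining the admissible subspaces of thickness at least 2 for $x^3+\tr(x^9)$.

\end{document}
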